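# Exact phase diagram of the Mpemba effect in molecular gases under nonlinear drag

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hard-sphere gas coupled to a bath by a nonlinear drag, an initially hotter sample can overtake a colder one. The known criteria for this Mpemba effect rest on truncated Sonine expansions. We treat the full three-dimensional Enskog–Fokker–Planck equation, for any drag nonlinearity and any collision frequency, and prove that it preserves third-order stochastic dominance between energy distributions. This identifies the states that cool fastest and slowest, at all times, for a given initial temperature and excess kurtosis. It also yields a necessary and sufficient condition for given temperatures and kurtoses to admit the effect. The kurtosis of the colder sample drops out of this condition, and beyond a critical line the admissible temperature difference is infinite. For deep quenches, we obtain the shortest crossover time and the largest magnitude of the effect in closed form.

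## I. INTRODUCTION

Away from equilibrium, the temperature of a system does not determine its own future, because other degrees of freedom keep a record of the preparation. A well-known consequence is the Mpemba effect [1]: the relaxation curves of two samples cross, and the initially hotter one remains colder thereafter. In linear Markovian dynamics, the effect is governed by the amplitude of the slowest mode [2], and it is called strong when that amplitude vanishes [3]. In kinetic theory, it arises from the coupling of the temperature to other velocity moments, as first found in granular gases [4,5].

Santos and Prados [6] showed that elastic hard spheres display the effect when the drag exerted by the bath is nonlinear. They used the first Sonine approximation and linearized it around a reference temperature. Their main result is the criterion

$$
0<\frac{\theta_A^0-\theta_B^0}{a_{2A}^0-a_{2B}^0}<R_{\rm th}^0, \tag{1.1}
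$$

with accompanying formulas for the crossover time and the magnitude. Here, $\theta^0$ is the initial temperature in units of the bath temperature, $a_2^0$ is the initial excess kurtosis, and $R^0_{\rm th}$ is finite.

Later studies included the sixth cumulant. Patrón, Sánchez-Rey, and Prados [7] found a large effect after deep quenches, reaching a temperature ratio of 1.4 in two-dimensional simulations. Megías, Santos, and Prados [8] compared the thermal and entropic versions of the effect and uncovered temperature overshoots. The long-lived state that follows a deep quench was identified as a delta peak by neglecting noise and collisions [9]. For granular gases, the preparation protocol has recently been optimized within the first Sonine approximation [10]. To our knowledge, no criterion has been derived from the full kinetic equation.

The aim of this work is to provide one. We establish the following results.

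1. Sharp bounds on the temperature hold at all times in terms of $\theta^0$ and $a_2^0$ [Eq. (4.5)].
2. The exact phase diagram is given by Eq. (4.7). Unlike Eq. (1.1), it allows $a_{2A}^0\le a_{2B}^0$, and it contains a region where $\theta_A^0$ can be arbitrarily large at fixed kurtoses.
3. The optimal crossover time and magnitude after a deep quench are given by Eq. (4.11).

The main new ingredient is that hard-sphere collisions, together with the bath, preserve third-order stochastic dominance. This order comes from decision theory [11], and its two-point extremal distributions are classical [12]. We use it in the manner of the theory of monotone dynamical systems [13]. Monotonicity has been used before to exclude the Mpemba effect in a linear energy-diffusion equation [14]. A different, pointwise, comparison principle for the Boltzmann equation appears in Ref. [15].

Section II rewrites the kinetic equation in terms of the energy. The ordering property is derived in Sec. III and applied to the Mpemba effect in Sec. IV. Section V contains the conclusions. The technical parts of the proofs are given in the appendixes.

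## II. ENSKOG–FOKKER–PLANCK EQUATION: ENERGY REPRESENTATION

Consider a uniform and isotropic three-dimensional gas of elastic hard spheres, with mass $m$, diameter $\sigma$, and number density $n$, in a bath at temperature $T_{\rm s}$. Its velocity distribution function (VDF) obeys [6]

$$
\partial_t f-\frac{\partial}{\partial\mathbf v}\cdot\zeta(v)\left(\mathbf v+\frac{k_BT_{\rm s}}{m}\frac{\partial}{\partial\mathbf v}\right)f=J[\mathbf v|f,f],\qquad 
\zeta(v)=\zeta_0\left(1+\gamma\frac{mv^2}{k_BT_{\rm s}}\right), \tag{2.1}
$$

where $J$ is the hard-sphere Boltzmann operator multiplied by the contact value $g(\sigma)$ of the pair correlation function.

We measure time in units of $(2\zeta_0)^{-1}$ and describe the gas by the probability distribution $\mu$ of the energy $x=mv^2/2k_BT_{\rm s}$. Averages are written as $\langle\varphi,\mu\rangle$, or simply $\langle\varphi\rangle$. The reduced temperature and the excess kurtosis are

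$$
\theta=\frac23\langle x\rangle,\qquad a_2=\frac35\frac{\langle x^2\rangle}{\langle x\rangle^2}-1\ge-\frac25 . \tag{2.2}
$$

The Maxwellian $M_\theta$ has a density proportional to $\sqrt x\,e^{-x/\theta}$, and $M\equiv M_1$ is the equilibrium state.

Multiplying Eq. (2.1) by $\varphi(x)$ and integrating, one gets

$$
\frac{d}{dt}\langle\varphi,\mu\rangle=\langle L\varphi,\mu\rangle+\frac\kappa2\langle\varphi,Q(\mu,\mu)\rangle,\qquad 
\langle\varphi,Q(\mu,\nu)\rangle\equiv\iint K[\varphi](x,y)\,\mu(dx)\,\nu(dy). \tag{2.3}
$$

The collision strength is $\kappa=\pi g(\sigma)n\sigma^2\sqrt{2k_BT_{\rm s}/m}/2\zeta_0$, which equals $\sqrt{\pi/8}/\zeta_0^*$ in the notation of Ref. [6]. The bath acts through

$$
L=\alpha\,\partial_x^2+\beta\,\partial_x,\qquad \alpha=x+2\gamma x^2,\qquad \beta=\tfrac32+(5\gamma-1)x-2\gamma x^2, \tag{2.4}
$$

and collisions act through

$$
K[\varphi](x,y)=\int_0^{x+y}dx'\,\frac{\min(\sqrt x,\sqrt y,\sqrt{x'},\sqrt{y'})}{\sqrt{xy}}\left[\varphi(x')+\varphi(y')-\varphi(x)-\varphi(y)\right]. \tag{2.5}
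$$

Here $y'=x+y-x'$, and $K$ is defined by continuity at $xy=0$.

The kernel in Eq. (2.5) is the classical one for isotropic states. To recover it, take reduced velocities with $c_1^2=x$ and $c_2^2=y$, and set $G=|\mathbf c_1+\mathbf c_2|$. Collisions occur at a rate proportional to $|\mathbf c_1-\mathbf c_2|$, and $x'$ is uniform on an interval of length $G|\mathbf c_1-\mathbf c_2|$. This gives a rate density $1/G$, to be averaged with the angular weight $G\,dG/2\sqrt{xy}$. The variable $G$ must lie both in $[|\sqrt x-\sqrt y|,\sqrt x+\sqrt y]$ and in the corresponding primed interval. These intervals are nested, which produces the minimum.

With $\xi=\min(x,y)$ and $\eta=\max(x,y)$, the total rate is

$$
\omega(x,y)=\frac{\eta+\xi/3}{\sqrt\eta}\le\frac43\sqrt\eta . \tag{2.6}
$$

In what follows, $\gamma>0$ and $\kappa\ge0$ are arbitrary. A *state* is a probability measure on $[0,\infty)$ with all its moments finite. Appendix A shows that each state $\mu$ generates a unique solution $S_t\mu$ with locally bounded moments, and that

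$$
\langle x^j,S_t\mu\rangle\le C_j(1+t^{-j}),\qquad j=1,2,\ldots, \tag{2.7}
$$

with constants independent of $\mu$. This descent from infinity is characteristic of superlinear drifts [16].

Because of Eq. (2.7), $S_t$ extends to *generalized states*, by which we mean all probability measures on the compact interval $[0,\infty]$. Convergence and neighborhoods of generalized states refer to the weak topology. For $t>0$, $S_t\mu$ depends continuously on $\mu$, both in total variation and in every moment. These facts are also proved in Appendix A.

## III. ORDERING OF SOLUTIONS

### A. Third-order dominance

Let $\psi_z(x)=\frac12(z-x)_+^2$, where $u_+=\max(u,0)$. Third-order dominance is defined by

$$
\mu_A\preceq\mu_B\iff\langle\psi_z,\mu_A\rangle\ge\langle\psi_z,\mu_B\rangle\quad\text{for all }z>0 . \tag{3.1}
$$

We write $\mu_A\prec\mu_B$ if, in addition, $\mu_A\neq\mu_B$. The function $z\mapsto\langle\psi_z,\mu\rangle$ determines $\mu$, since its second derivative is the cumulative distribution. Every generalized state satisfies $\delta_0\preceq\mu\preceq\delta_\infty$.

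Since $[\psi_z(x)-\psi_z(0)]/z\to-x$ as $z\to\infty$, the relation $\mu_A\preceq\mu_B$ implies $\theta_A\le\theta_B$. More generally, let $\mathcal C$ be the cone of $C^1$ functions whose derivative is nonpositive, nondecreasing, and concave. For smooth functions, this means $\varphi'\le0$, $\varphi''\ge0$, and $\varphi'''\le0$. Each $\varphi\in\mathcal C$ can be written as

$$
\varphi(x)=\varphi(0)-bx+\int[\psi_z(x)-\psi_z(0)]\,\varrho(dz),
$$

with $b\ge0$ and the nonnegative measure $\varrho=-\varphi'''$. Therefore, for states,

$$
\mu_A\preceq\mu_B\iff\langle\varphi,\mu_A\rangle\ge\langle\varphi,\mu_B\rangle\quad\text{for all }\varphi\in\mathcal C . \tag{3.2}
$$

### B. Collisions

Set $k=K[\psi_z](x,y)$. We now show that, as a function of $x$,

$$
k+c\,\psi_z\in\mathcal C\qquad\text{whenever }c\ge\omega(z,y). \tag{3.3}
$$

Since $\partial_z^2\psi_z$ is the indicator function of $x<z$, Eq. (2.5) gives

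$$
\partial_z^2k=\begin{cases}
\frac43z^{3/2}/\sqrt{\xi\eta}, & z<\xi,\\
(2z-\xi-\eta)/\sqrt\eta, & \xi<z<\eta,\\
-\frac43(\xi+\eta-z)_+^{3/2}/\sqrt{\xi\eta}, & z>\eta .
\end{cases} \tag{3.4}
$$

Integrating twice from $z=0$, and writing $u=z-\xi$, we obtain

$$
k=\begin{cases}
\frac{16}{105}z^{7/2}/\sqrt{\xi\eta}, & z<\xi,\\
\left[\frac{16}{105}\xi^3+\frac8{15}\xi^2u-\frac12(\eta-z)u^2-\frac16u^3\right]/\sqrt\eta, & \xi<z<\eta,\\
q(x,y)-\frac{16}{105}(\xi+\eta-z)_+^{7/2}/\sqrt{\xi\eta}, & z>\eta,
\end{cases} \tag{3.5}
$$

where

$$
q(x,y)\equiv K[x^2/2]=\frac1{\sqrt\eta}\left(-\frac{13}{210}\xi^3+\frac1{30}\xi^2\eta+\frac12\xi\eta^2-\frac16\eta^3\right). \tag{3.6}
$$

Let primes denote derivatives with respect to $x$. We take $0<y\ne z$, the remaining cases following by continuity, and examine three regions.

*Region $x>z$.* The first two lines of Eq. (3.5) both have the form $b_1x^{-1/2}-b_2x^{1/2}$. Since $u\le z$, one has $b_1,b_2\ge0$. Hence $k'\le0$, $k''\ge0$, and $k'''\le0$.

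*Region $x<z$.* If $y>z$, then $k$ is a cubic polynomial in $x$, with $k'''=-9/(7\sqrt y)$.

If $y<z$, the third line applies. The function $q$ is $C^2$ across $x=y$, where both branches give $q'=\frac8{21}y^{3/2}$ and $q''=-\frac{32}{105}y^{1/2}$. Its third derivative,

$$
q'''=\begin{cases}
-\frac{13}{35}y^{-1/2}, & x<y,\\
x^{-1/2}\left[\frac{13}{112}\frac{y^3}{x^3}+\frac1{80}\frac{y^2}{x^2}-\frac3{16}\frac yx-\frac5{16}\right], & x>y,
\end{cases} \tag{3.7}
$$

is negative. The term subtracted from $q$ is $C^3$. With $w=(x+y-z)_+/x\in[0,1)$,

$$
\left[x^{-1/2}(x+y-z)_+^{7/2}\right]'''=\frac{\sqrt w}8\left[105(1-w)+w^2(63-15w)\right]\ge0 . \tag{3.8}
$$

Thus $k''$ is nonincreasing throughout $x<z$.

*The point $x=z$.* The expression in Eq. (3.4) jumps by $-\omega(x,y)$ when $z$ increases through $x$. Consequently, the branch of $k$ for $x<z$ minus the branch for $x>z$ equals $-\frac12\omega(z,y)(z-x)^2+O(|z-x|^3)$. So $k$ is $C^1$ there, and $k''$ jumps upward by $\omega(z,y)$. Adding $c\psi_z$ contributes a downward jump of size $c$.

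It follows that $(k+c\psi_z)''$ is nonincreasing on the whole half-line. It is nonnegative for $x>z$, and hence everywhere. The first derivative is then nondecreasing. It is nonpositive for $x>z$, and hence everywhere. This proves Eq. (3.3).

### C. Full dynamics

We split a time step $h$ into four operations on the distribution:

1. $x\to|\sqrt x\,\mathbf e+\sqrt{h/2}\,\mathbf Z|^2$, where $\mathbf e$ is a unit vector and $\mathbf Z$ is a standard Gaussian vector in $\mathbb R^3$.
2. $x\to x\exp[(3\gamma-1)h+2\sqrt{\gamma h}\,Z]$, where $Z$ is a standard Gaussian number.
3. $x\to x/(1+2\gamma hx)$.
4. $\mu\to\mu+\frac12\kappa h\,Q(\mu,\mu)$.

The first three are generated by $x\partial_x^2+\frac32\partial_x$, by $2\gamma x^2\partial_x^2+(5\gamma-1)x\partial_x$, and by $-2\gamma x^2\partial_x$, respectively. These operators add up to $L$. By Eq. (3.2), each of these steps preserves the order if its action on test functions maps $\mathcal C$ into itself.

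The outcome of step 1 is $h$ times a gamma variable of shape $\frac32+N$, where $N$ is Poissonian with mean $x/h$. Differentiating a Poisson average with respect to its mean amounts to taking a forward difference in $N$. Raising $N$ by one adds an independent exponential variable to the outcome. Hence the $j$th derivative of the averaged test function is an average of $j$th differences of $\varphi$ with positive increments. For $\varphi\in\mathcal C$ and $j=1,2,3$, it has the required sign $(-1)^j$.

Step 2 is an average of dilations, which preserve $\mathcal C$. The first three derivatives of the map in step 3 have signs $+,-,+$, so this step preserves $\mathcal C$ by the chain rule.

After step 3, the distribution is supported in $[0,R]$, with $R=1/2\gamma h$. For small $h$ one has $2\kappa h\sqrt R\le1$, so step 4 produces a probability measure on $[0,2R]$. Take an ordered pair, and set $\bar\mu=(\mu_A+\mu_B)/2$. After step 4, the difference between the two averages of $\psi_z$ is

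$$
\int\bar\mu(dy)\,\big\langle\psi_z+\kappa h\,k(\cdot,y),\,\mu_A-\mu_B\big\rangle . \tag{3.9}
$$

If $z\le2R$, then $\kappa h\,\omega(z,y)\le1$, and this quantity is nonnegative by Eqs. (3.2) and (3.3). If $z>2R$, then $\psi_z=\psi_{2R}-(z-2R)x+\text{const}$ on $[0,2R]$. The same conclusion follows, because step 4 conserves the mean energy.

All four steps thus preserve the order. The scheme converges to $S_t$ as $h\to0$ (Appendix A), which gives the first part of the following theorem. The other two parts are proved in Appendix B.

**Ordering theorem.** *Let $\mu_A$ and $\mu_B$ be generalized states.*

*(i) If $\mu_A\preceq\mu_B$, then $S_t\mu_A\preceq S_t\mu_B$ for all $t>0$.*

*(ii) If $\mu_A\prec\mu_B$, then $\theta_A(t)<\theta_B(t)$ for all $t>0$.*

*(iii) If $\mu_A\prec\mu_B$ and $t_0>0$, there are neighborhoods of $\mu_A$ and $\mu_B$ such that every pair of initial states taken from them satisfies $\theta_A(t)<\theta_B(t)$ for all $t\ge t_0$.*

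## IV. MPEMBA EFFECT

### A. Slow-mode amplitude

Appendix C shows that there are rates $\lambda'>\lambda>0$, depending only on $\gamma$ and $\kappa$, and a continuous functional $\mathcal A$ of the initial generalized state, such that

$$
\theta(t)=1+\mathcal A[\mu]\,e^{-\lambda t}+O(e^{-\lambda't}),\qquad t\ge1, \tag{4.1}
$$

uniformly in $\mu$. It also shows that the amplitude is strictly monotonic,

$$
\mu_A\prec\mu_B\ \Longrightarrow\ \mathcal A[\mu_A]<\mathcal A[\mu_B]. \tag{4.2}
$$

The functional $\mathcal A$ is the nonlinear counterpart of the slow-mode coefficient of Ref. [2]. Note that $\mathcal A[M]=0$.

Now take two states with $\theta_A^0>\theta_B^0>0$. Following Ref. [6], we say that the Mpemba effect occurs if $\theta_A(t)<\theta_B(t)$ for all $t$ beyond some time. The smallest such time is the crossover time $t_c$. This definition covers both the direct and the inverse effect. By Eq. (4.1), the effect is present if $\mathcal A[\mu_A]<\mathcal A[\mu_B]$ and absent if $\mathcal A[\mu_A]>\mathcal A[\mu_B]$.

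### B. Mpemba crossover

We next find the preparations that are most favorable to a crossover. The two-point state

$$
E_{\theta,a}=(1-p)\,\delta_0+p\,\delta_X,\qquad p=\frac3{5(1+a)},\qquad X=\frac52(1+a)\theta, \tag{4.3}
$$

has temperature $\theta$ and excess kurtosis $a$. For $a=-\frac25$, it reduces to the monokinetic state $\delta_{3\theta/2}$. Every state $\mu$ with temperature $\theta$ and excess kurtosis at most $a$ satisfies

$$
E_{\theta,a}\preceq\mu\preceq\delta_{3\theta/2}. \tag{4.4}
$$

We recall the proof of this known property [12]. The right-hand relation is Jensen's inequality. For the left-hand one, bound $2\psi_z$ from above by $z^2(1-x/X)^2$ if $z\le X$, and by $(z-x)^2$ if $z\ge X$. Each bound is a convex quadratic that is exact at $x=0$ and $x=X$. Its average over $\mu$ is therefore at most $\langle2\psi_z,E_{\theta,a}\rangle$.

The ordering theorem propagates Eq. (4.4) in time. For any state with initial values $(\theta^0,a_2^0)$,

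$$
\tfrac23\langle x,S_tE_{\theta^0,a_2^0}\rangle\ \le\ \theta(t)\ \le\ \tfrac23\langle x,S_t\delta_{3\theta^0/2}\rangle\qquad\text{for all }t\ge0 . \tag{4.5}
$$

Both bounds are sharp. The lower one is attained. To approach the upper one, let $\bar x$ and $V$ be the prescribed mean and variance of the energy. Place a weight $1-\epsilon$ at $\bar x-\sqrt{V\epsilon/(1-\epsilon)}$ and a weight $\epsilon$ at $\bar x+\sqrt{V(1-\epsilon)/\epsilon}$. These states have the prescribed moments and converge to $\delta_{\bar x}$ as $\epsilon\to0$.

Consequently, the *extremal pair* $\mu_A=E_{\theta_A^0,a_{2A}^0}$, $\mu_B=\delta_{3\theta_B^0/2}$ gives the supremum of $\theta_B(t)-\theta_A(t)$ at all times simultaneously. No pair with the prescribed temperatures and kurtoses has a shorter crossover time.

### C. Phase diagram

Define

$$
\mathcal A_-(\theta,a)=\mathcal A[E_{\theta,a}],\qquad\mathcal A_+(\theta)=\mathcal A[\delta_{3\theta/2}].
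$$

We include $\theta=\infty$, with $E_{\infty,a}=(1-p)\delta_0+p\delta_\infty$. Both functions are continuous. By Eqs. (4.2) and (4.4), they increase strictly with $\theta$, and $\mathcal A_-$ decreases strictly with $a$.

The states with given $\theta$ and given $a>-\frac25$ form a convex set, so their amplitudes fill an interval. The lower end is attained by $E_{\theta,a}$. The upper end is approached by the sequence constructed above, but Eq. (4.2) prevents it from being attained. The set of possible amplitudes is therefore exactly

$$
\mathcal A_-(\theta,a)\le\mathcal A<\mathcal A_+(\theta). \tag{4.6}
$$

Comparing the intervals for the two samples gives our main result.

*Let $\theta_A^0>\theta_B^0>0$ and $a_{2A}^0,a_{2B}^0>-\frac25$. There is a pair of states with these temperatures and kurtoses that displays the Mpemba effect if and only if*

$$
\mathcal A_-(\theta_A^0,a_{2A}^0)<\mathcal A_+(\theta_B^0). \tag{4.7}
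$$

Indeed, if Eq. (4.7) holds, Eq. (4.6) provides a pair with $\mathcal A[\mu_A]<\mathcal A[\mu_B]$. If it fails, every pair has $\mathcal A[\mu_A]\ge\mathcal A_+(\theta_B^0)>\mathcal A[\mu_B]$.

By monotonicity, Eq. (4.7) is equivalent to $\theta_A^0<\theta_{\rm th}(\theta_B^0,a_{2A}^0)$ for a threshold $\theta_{\rm th}$ that does not depend on $a_{2B}^0$. Since $\mathcal A_-(\theta,a)<\mathcal A_+(\theta)$, one always has $\theta_{\rm th}>\theta_B^0$. The effect can thus occur for any two kurtoses, even if the hotter sample has the smaller one.

The threshold need not be finite. Because $\delta_0\prec E_{\infty,a}\prec\delta_\infty$, the equation

$$
\mathcal A_+(\theta_\infty)=\mathcal A_-(\infty,a) \tag{4.8}
$$

has a unique root $\theta_\infty(a)\in(0,\infty)$. As $a$ grows from $-\frac25$ to $\infty$, $E_{\infty,a}$ moves from $\delta_\infty$ to $\delta_0$, so $\theta_\infty(a)$ decreases continuously from $\infty$ to $0$. This critical line divides the phase diagram in two:

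- For $\theta_B^0<\theta_\infty(a_{2A}^0)$, the threshold $\theta_{\rm th}$ is finite.
- For $\theta_B^0\ge\theta_\infty(a_{2A}^0)$, the effect is possible however hot sample A is.

Equation (4.6) also settles when the strong effect, $\mathcal A=0$, is possible: the condition is $\mathcal A_-(\theta,a)\le0<\mathcal A_+(\theta)$. Since $\delta_0\prec M\prec\delta_{3/2}$, the function $\mathcal A_+$ has a single zero $\theta_*\in(0,1)$. No state colder than $\theta_*$ has zero amplitude. If $a$ is large enough that $\theta_\infty(a)\le\theta_*$, states with zero amplitude exist at every temperature above $\theta_*$.

For the direct effect, one may further require that both samples approach the bath temperature from above [8]. This leaves the criterion unchanged. If $\theta_B^0>1$, then $\mathcal A_+(\theta_A^0)>\mathcal A_+(\theta_B^0)>0$. Whenever Eq. (4.7) holds, Eq. (4.6) then allows the choice $0<\mathcal A[\mu_A]<\mathcal A[\mu_B]$.

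### D. Magnitude of the Mpemba effect

The magnitude is defined as $\mathrm{Mp}=\max_{t>t_c}[\theta_B(t)-\theta_A(t)]$ [5,6]. Suppose that Eq. (4.7) holds. The extremal pair then gives the infimum $t_c^{\rm opt}$ of $t_c$ and the supremum $\mathrm{Mp}^{\rm opt}$ of $\mathrm{Mp}$. These values are approached along the sequence of Sec. IV B. Indeed, by continuity and Eq. (4.1), $e^{\lambda t}[\theta_B(t)-1]$ converges uniformly on every interval $[t_0,\infty)$ with $t_0>0$.

Both quantities can be evaluated for a deep quench, where the drag dominates [7,9]. Appendix D proves that, for every generalized state and $0<t\le1$,

$$
\left|\theta(t)-\frac23\left\langle\frac{x}{1+2\gamma tx},\mu\right\rangle\right|\le Ct^{-3/4}, \tag{4.9}
$$

where $C$ depends only on $\gamma$ and $\kappa$.

Let $\theta_B^0\to\infty$ at fixed $r=\theta_B^0/\theta_A^0\in[0,1)$ and fixed $p=3/[5(1+a_{2A}^0)]<1$. In terms of $s=3\gamma\theta_B^0t$, Eq. (4.9) gives for the extremal pair

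$$
3\gamma t\,[\theta_B(t)-\theta_A(t)]=s\,H(s)+O(t^{1/4}),\qquad H(s)=\frac1{1+s}-\frac p{pr+s}. \tag{4.10}
$$

The function $sH(s)$ is negative for $0<s<s_c\equiv p(1-r)/(1-p)$, is positive for $s>s_c$, and tends to $1-p$ as $s\to\infty$.

Fix a small $\epsilon>0$. For large $\theta_B^0$, Eq. (4.10) shows that A is still the hotter sample at $s=s_c-\epsilon$. On $s\ge s_c+\epsilon$, $sH(s)$ has a positive lower bound. Hence A is the colder sample from $s=s_c+\epsilon$ up to some time $t_0$ independent of $\theta_B^0$. It stays colder for all $t\ge t_0$ by part (iii) of the ordering theorem, because the extremal pair converges to $E_{\infty,a_{2A}^0}\prec\delta_\infty$. Therefore $3\gamma\theta_B^0t_c^{\rm opt}\to s_c$.

By Eqs. (4.10) and (2.7), $[\theta_B(t)-\theta_A(t)]/\theta_B^0-H(s)$ tends to zero uniformly for $t\ge t_c^{\rm opt}$. The maximum of $H$ lies at $pr+s=\sqrt p\,(1+s)$. We conclude that

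$$
t_c^{\rm opt}\sim\frac{1/\theta_B^0-1/\theta_A^0}{\gamma\,(2+5a_{2A}^0)},\qquad
\mathrm{Mp}^{\rm opt}\sim\theta_B^0\,\frac{(1-\sqrt p)^2}{1-p\,\theta_B^0/\theta_A^0}. \tag{4.11}
$$

Neither expression involves the collision frequency. The magnitude remains a finite fraction of $\theta_B^0$ even for $\theta_A^0=\infty$. For the value $a_{2A}^0=0.5$ used in Ref. [6], that fraction is $(1-\sqrt{2/5})^2\simeq0.135$.

Equation (4.9) also applies to the type of preparation studied in Ref. [7], in which the hotter sample is Maxwellian. The best choice for B is again monokinetic. The limiting temperature curves are $\frac23\langle(x^{-1}+2\gamma t)^{-1}\rangle$. By Jensen's inequality, they do not cross if $\langle x^{-1}\rangle_A\le\langle x^{-1}\rangle_B$. Their expansion at large $t$ shows that they do cross otherwise. Since $\langle x^{-1}\rangle_A=2/\theta_A^0$ and $\langle x^{-1}\rangle_B=2/(3\theta_B^0)$, the limiting curves cross exactly when $1<\theta_A^0/\theta_B^0<3$.

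### E. Reliability of the kurtosis criterion

Temperatures and kurtoses alone never guarantee the effect. Since $\mathcal A_+(\theta_A^0)>\mathcal A_+(\theta_B^0)$, Eq. (4.6) always provides a pair in which it is absent.

The qualitative content of Eq. (1.1) does become exact when both samples belong to a suitable family. Consider either the gamma distributions used in Ref. [8] or the nonnegative first Sonine distributions. In each family, raising $\theta$ at fixed $a_2$ is a dilation, which moves the state up in the order. Raising $a_2$ at fixed $\theta$ changes the density by a function with sign pattern $+,-,+$. This increases the average of every convex function [12] and so moves the state down.

Within one such family, $a_{2A}^0\le a_{2B}^0$ therefore implies $\mu_B\prec\mu_A$, and the curves never cross. In particular, two Maxwellians never cross, as predicted in Ref. [6]. If instead $a_{2A}^0>a_{2B}^0$, then $\mathcal A[\mu_A]-\mathcal A[\mu_B]$ is negative at $\theta_A^0=\theta_B^0$. It increases strictly with $\theta_A^0$ and becomes positive as $\mu_A\to\delta_\infty$. The effect then occurs below a finite threshold and is absent above it.

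Outside these families, arbitrarily large temperature differences require neither singular states nor overshoot. Let $\mu_B=M_{\theta_B^0}$ with $\theta_B^0>1$, and let

$$
\mu_A=(1-\epsilon)M+\epsilon M_\Theta,\qquad\Theta>1 . \tag{4.12}
$$

One has $M\prec\mu_A$ and $M\prec\mu_B$. Moreover, $\mu_A\to M$ as $\epsilon\to0$, uniformly in $\Theta$. Given any $t_0>0$, the ordering theorem thus supplies an $\epsilon>0$ such that, for every $\Theta$,

$$
\theta_A(t)>1\ \text{ for all }t\ge0,\qquad\theta_A(t)<\theta_B(t)\ \text{ for all }t\ge t_0 .
$$

The initial temperature $\theta_A^0=1+\epsilon(\Theta-1)$ can be made as large as desired.

## V. CONCLUSIONS

The Enskog–Fokker–Planck equation with a quadratic drag coefficient preserves third-order dominance between energy distributions. This property replaces the Sonine closure in the analysis of the Mpemba effect. It reduces the question of what given temperatures and kurtoses allow to the comparison of two explicit initial states. The resulting phase diagram is independent of the kurtosis of the colder sample, and it has a critical line beyond which no temperature difference is too large.

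The results concern the temperature of uniform, isotropic states in three dimensions. The functions $\mathcal A_\pm$ are defined exactly and their monotonicity is established, but we have no closed form for them. The explicit formulas (4.11) are asymptotic in the depth of the quench.

We have also optimized over all initial distributions. Those that can be prepared by varying the bath temperature alone form a smaller set, as Ref. [10] shows for granular gases in the Sonine approximation. Our bounds apply to any such preparation. How closely it can approach them remains an open question.

## APPENDIX A: CONSTRUCTION OF THE SOLUTION

In the appendixes, $C$ denotes constants that do not depend on the initial state. For a signed measure, we set $\|\nu\|_j=\int(1+x)^j|\nu|(dx)$.

*Existence.* For integer $j\ge2$,

$$
K[x^j]\le\omega\,[(x+y)^j-x^j-y^j]\le C\,(x^{j-1/2}y+xy^{j-1/2}). \tag{A1}
$$

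In the scheme of Sec. III C, steps 1 and 2 multiply $1+\langle x^j\rangle$ by at most $1+Ch$, and step 3 lowers it. Step 4 conserves $\langle x\rangle$ and multiplies $1+\langle x^j\rangle$ by at most $1+Ch\langle x\rangle$. All moments are thus bounded on bounded time intervals, uniformly in $h$.

For smooth, compactly supported $\varphi$, each of steps 1–3 changes $\langle\varphi\rangle$ by $h$ times the average of its generator applied to $\varphi$, up to $O(h^2)$. Also, $K[\varphi]$ is continuous and is bounded by a multiple of $\omega$. Tightness and the Arzelà–Ascoli theorem then give a subsequence converging to a solution of Eq. (2.3). The moment bounds extend that equation to smooth test functions that grow polynomially together with their derivatives. Uniqueness, proved below, implies convergence of the whole scheme.

*Moments.* One has $Lx^j\le-2\gamma jx^{j+1}+C(1+x^j)$. Together with Eq. (A1) and Jensen's inequality, this gives

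$$
\frac d{dt}\langle x^j\rangle\le C-\gamma\langle x^j\rangle^{1+1/j}, \tag{A2}
$$

from which Eq. (2.7) follows.

*Uniqueness.* Let $P_t$ be the collisionless evolution. By Eq. (A2), $\|P_t\delta_x\|_1\le C\min(1+x,t^{-1})$ for $t\le1$. Jensen's inequality and Eq. (2.6) then yield

$$
\begin{gathered}
\|P_t\nu\|_{j+1/2}\le Ct^{-1/2}\|\nu\|_j\qquad(j=0,\tfrac12),\\
\|Q(\mu,\nu)\|_0\le C\left(\|\mu\|_{1/2}\|\nu\|_0+\|\mu\|_0\|\nu\|_{1/2}\right),\qquad
\|Q(\mu,\nu)\|_{1/2}\le C\|\mu\|_1\|\nu\|_1 .
\end{gathered} \tag{A3}
$$

Testing Eq. (2.3) with solutions of the backward collisionless equation gives Duhamel's formula,

$$
\mu_t=P_t\mu_0+\frac\kappa2\int_0^tds\,P_{t-s}Q(\mu_s,\mu_s). \tag{A4}
$$

For two solutions with difference $\nu_t$ and mean $\bar\mu_t$, define $N(t)=\sup_{s\le t}(\|\nu_s\|_0+\sqrt s\,\|\nu_s\|_{1/2})$. Equations (2.7) and (A3) give $\|Q(\bar\mu_s,\nu_s)\|_0\le Cs^{-1/2}N(s)$. Inserting this into Eq. (A4), we get $N(t)\le C\|\nu_0\|_0+C\sqrt t\,N(t)$. The last term can be absorbed on a short time interval that is independent of the data. Iterating gives the first of the bounds

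$$
\|S_t\mu-S_t\mu'\|_0\le Ce^{Ct}\|\mu-\mu'\|_0,\qquad\|S_t\mu-P_t\mu\|_0\le C\sqrt t\quad(t\le1). \tag{A5}
$$

The second follows directly from Eqs. (2.7), (A3), and (A4).

*Generalized states.* As for any one-dimensional diffusion, $P_h\delta_x$ increases stochastically with $x$. The family is tight by Eq. (2.7), so it has a weak limit $P_h\delta_\infty$. The transition density is continuous, so $P_{h/2}$ turns weak convergence on $[0,\infty)$ into convergence in $\|\cdot\|_0$. Since $P_h=P_{h/2}P_{h/2}$, the map $x\mapsto P_h\delta_x$ is norm continuous on $[0,\infty]$.

Now let states $\mu_i$ converge to a generalized state. For $0<h<\min(t,1)$, Eq. (A5) gives

$$
\|S_t\mu_i-S_t\mu_l\|_0\le Ce^{Ct}\left(\|P_h\mu_i-P_h\mu_l\|_0+\sqrt h\right).
$$

Letting $i,l\to\infty$ and then $h\to0$ defines the extension of $S_t$ and proves its continuity. Equation (2.7) upgrades this to continuity in every norm $\|\cdot\|_j$, locally uniformly in $t>0$.

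The bounds (2.7) and (A5) pass to the limit, and they show that $S_t\mu\to\mu$ weakly as $t\to0$. Part (i) of the ordering theorem also passes to the limit. Indeed, applying step 3 with $h\to0$ approximates an ordered pair of generalized states by ordered pairs of states.

## APPENDIX B: STRICT ORDERING

Let $\mu_A\prec\mu_B$. Set $\nu_t=S_t\mu_A-S_t\mu_B$ and $D(z,t)=\langle\psi_z,\nu_t\rangle\ge0$, and let $\bar\mu_t$ be the mean of the two solutions. We show that, for each $t>0$,

$$
\inf_{z>0}\frac{D(z,t)}{e(z)}>0,\qquad e(z)=\frac{z^{7/2}}{(1+z)^{5/2}} . \tag{B1}
$$

*Bounded $z$.* Expand $\alpha(x)$ and $\beta(x)$ around $z$ in $L\psi_z$. Equation (2.3) then gives, in the sense of distributions,

$$
\partial_tD=\alpha D''-(\alpha'+\beta)D'+(\alpha''+2\beta')D+12\gamma\int_0^zD\,dz'+\kappa\langle\psi_z,Q(\bar\mu_t,\nu_t)\rangle,
$$

where primes now refer to $z$. By Eq. (3.3), the last term is at least $-\kappa\langle\omega(z,\cdot),\bar\mu_t\rangle D$. Thus, for $0<z<Z$ and $t>s>0$,

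$$
\partial_tD\ge\alpha D''-(\alpha'+\beta)D'-C_{Z,s}D . \tag{B2}
$$

For all sufficiently small $s$, $D(\cdot,s)$ is not identically zero. Take $Z$ large enough that it is nonzero somewhere in $(0,Z)$.

Substituting $D=z^{7/2}U$ into the equality associated with Eq. (B2), one finds

$$
\partial_tU=\alpha U''+\left[\tfrac92+(5\gamma+1)z+2\gamma z^2\right]U'+b(z)U,
$$

where $b$ is a polynomial. With $z=|\mathbf w|^2$ and $\mathbf w\in\mathbb R^9$, one has $z\partial_z^2+\frac92\partial_z=\frac14\nabla_{\mathbf w}^2$. The equation for $U$ is therefore uniformly parabolic, with smooth coefficients, in the ball $|\mathbf w|^2<Z$.

Solve it with zero boundary values and a nonzero radial initial condition satisfying $0\le z^{7/2}U\le D$ at time $s$. The function $z^{7/2}U$ vanishes at $z=0$ and $z=Z$, so the maximum principle gives $D\ge z^{7/2}U$ for $t>s$. By the strong maximum principle, $U>0$ in the open ball, including its center. This proves Eq. (B1) on bounded intervals of $z$.

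*Large $z$.* Put $\Delta=-\langle x,\nu_t\rangle\ge0$ and $\Gamma=\langle x^2,\nu_t\rangle$. By Eqs. (2.3) and (2.7),

$$
D=z\Delta+\tfrac12\Gamma+O(z^{-4}),\qquad\dot\Delta=(5\gamma-1)\Delta+2\gamma\Gamma, \tag{B3}
$$

where the error term is locally uniform in $t>0$. It remains to show that $\Delta>0$, which is also part (ii) of the theorem.

Suppose that $\Delta(t_1)=0$ for some $t_1>0$. This is a minimum, so $\dot\Delta(t_1)=0$ and hence $\Gamma(t_1)=0$. For a measure $\nu$ whose moments of orders 0, 1, and 2 vanish, Taylor's formula gives $\langle\varphi,\nu\rangle=-\int\varphi'''D\,dz$. Using $(Lx^2)'''=-24\gamma$, $K[x^2]=2q$, and Eq. (3.7), we obtain

$$
\langle Lx^2,\nu\rangle+\kappa\langle x^2,Q(\bar\mu,\nu)\rangle\ge24\gamma\int_0^\infty D\,dz . \tag{B4}
$$

Thus $\dot\Gamma(t_1)>0$. At time $t_1-\epsilon$, one then has $\Delta=O(\epsilon^2)$ and $\Gamma=-\dot\Gamma(t_1)\epsilon+o(\epsilon)$. Taking $z=\epsilon^{-1/2}$ in Eq. (B3) makes $D$ negative for small $\epsilon$, a contradiction. This completes the proof of Eq. (B1).

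*Nearby states.* Part (iii) follows from Eq. (B1) and part (ii) once we show that $\langle\psi_z,S_{t_0}\mu\rangle/e(z)$ is continuous in $\mu$, uniformly in $z$. For $z\ge1$, this follows from the bound $|\langle\psi_z,\nu\rangle|\le z\|\nu\|_1$, valid for measures of zero mass. For $z\le1$, it suffices that the VDFs at time $t_0$ be equicontinuous in the ball $x\le1$. Convergence in $\|\cdot\|_0$ then implies uniform convergence in that ball.

To prove equicontinuity, we first bound $\langle x^{-1/2}\rangle$. Since $(x+\epsilon)^{-1/2}\in\mathcal C$ and $\delta_0\preceq\mu$, part (i) gives

$$
\langle x^{-1/2},S_t\mu\rangle\le I(t)\equiv\langle x^{-1/2},S_t\delta_0\rangle .
$$

The choice $\mu=S_h\delta_0$ shows that $I$ is nonincreasing. Now test Eq. (2.3) for $S_t\delta_0$ with $\varphi=\sqrt{x+\epsilon}$. One has $x\varphi''+\frac32\varphi'\ge\frac12(x+\epsilon)^{-1/2}$, and all other terms are bounded uniformly in $\epsilon\le1$. Hence $\int_0^1I\,dt<\infty$, and so $I(t)$ is finite for every $t>0$.

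The kernel in Eq. (2.5) is at most $\sqrt{x'/xy}$. The gain term of $J$ is therefore bounded in velocity space by $CI(t)^2$. For $x<2$ and $t>t_0/2$, the nonnegative VDF thus solves a uniformly parabolic equation with smooth diffusion and drift, a bounded loss rate, and a bounded source. The interior estimates for such equations [17] bound its Hölder norm on smaller cylinders in terms of its mass and these bounds. None of them depends on $\mu$, and equicontinuity follows.

## APPENDIX C: LONG-TIME BEHAVIOR

*Convergence to equilibrium.* By part (i), $S_t\delta_0$ increases with $t$ in the order $\preceq$, and $S_t\delta_\infty$ decreases. Both therefore converge, and their limits are stationary by continuity. The $H$ theorem leaves $M$ as the only stationary state (see, e.g., Ref. [8]). Every solution lies between these two, so $S_t\mu\to M$ weakly, uniformly in $\mu$. Continuity of $S_1$ turns this into uniform convergence in $\|\cdot\|_1$.

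*Linearized evolution.* Let $T_t$ be the linearization of $S_t$ at $M$, acting on measures of zero mass with the norm $\|\cdot\|_1$. Equation (A3) and Gronwall's inequality give $\|T_t\nu\|_1\le Ct^{-1/2}\|\nu\|_{1/2}$ for $t\le1$.

The operator $P_\epsilon$ is compact, because $x\mapsto P_\epsilon\delta_x$ is norm continuous on $[0,\infty]$. By Duhamel's formula, $T_t=P_\epsilon T_{t-\epsilon}+O(\sqrt\epsilon)$ in operator norm. Hence $T_t$ is compact as well.

The generalized eigenvectors of its adjoint, for nonzero eigenvalues, are functions of at most linear growth, and so belong to $L^2(M)$. In that space, the adjoint generator is

$$
\varphi\mapsto L\varphi+\kappa\int K[\varphi](\cdot,y)M(dy).
$$

It is self-adjoint by detailed balance. Its collisional part is nonpositive, and $\langle\varphi L\varphi,M\rangle=-\langle\alpha\varphi'^2,M\rangle$. Its eigenvalues on functions of zero mean are therefore real and negative, with no Jordan blocks. The corresponding eigenmeasures are $\varphi M$. There is at least one, since a self-adjoint semigroup cannot decay faster than every exponential. Consequently,

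$$
T_t=e^{-\lambda t}\Pi+O(e^{-\lambda't}), \tag{C1}
$$

where $\Pi\ne0$ is a projector of finite rank. We may take $0<\lambda<\lambda'<2\lambda$.

*Amplitude.* The deviation $\nu_t=S_t\mu-M$ satisfies

$$
\nu_t=T_t\nu_0+\frac\kappa2\int_0^tds\,T_{t-s}Q(\nu_s,\nu_s). \tag{C2}
$$

We follow the standard argument for semilinear equations [18]. By Eqs. (A3) and (C1), the right-hand side of Eq. (C2) is a contraction on a small ball in the norm $\sup_te^{\lambda t}\|\nu_t\|_1$, provided that $\|\nu_0\|_1$ is small. The same is true for complex $\nu_0$, so the solution is analytic in $\nu_0$. Inserting Eq. (C1) into Eq. (C2) gives Eq. (4.1), with

$$
\mathcal A[M+\nu_0]=\frac23\left\langle x,\ \Pi\Big[\nu_0+\frac\kappa2\int_0^\infty ds\,e^{\lambda s}Q(\nu_s,\nu_s)\Big]\right\rangle . \tag{C3}
$$

All solutions enter this neighborhood of $M$ by a common time $t_1$. Thus Eq. (4.1) holds uniformly, with the continuous amplitude $\mathcal A[\mu]=e^{\lambda t_1}\mathcal A[S_{t_1}\mu]$. Applying the same contraction argument to Eq. (A4), on successive short intervals, shows that $S_{t_1}$ is analytic in $\|\cdot\|_1$. Hence $\mathcal A$ is analytic along every segment joining two states.

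*The amplitude is not constant.* For any state $\chi$, one has $(1-\epsilon)M+\epsilon\delta_0\preceq(1-\epsilon)M+\epsilon\chi$. Apply part (i), let $\epsilon\to0$, and then let $t\to\infty$ in Eq. (C1). It follows that $\rho=\Pi(\delta_0-\chi)$ satisfies $\langle\psi_z,\rho\rangle\ge0$ for all $z$. The measures $\delta_0-\chi$ span a dense subspace, so we can choose $\chi$ with $\rho\ne0$.

Suppose that $\langle x,\rho\rangle=0$. The eigenvalue equation for $\rho$, tested with $x$, gives $\langle x^2,\rho\rangle=0$. Tested with $x^2$, it shows that the left-hand side of Eq. (B4) vanishes for $\nu=\rho$ and $\bar\mu=M$. This forces $\langle\psi_z,\rho\rangle\equiv0$, which contradicts $\rho\ne0$. By Eq. (C3), $\mathcal A$ therefore has a nonzero derivative at $M$.

*Strict monotonicity.* If $\mu_A\prec\mu_B$, part (i) and Eq. (4.1) give $\mathcal A[\mu_A]\le\mathcal A[\mu_B]$. Suppose that equality holds. The midpoint $\bar\mu$ satisfies $\mu_A\prec\bar\mu\prec\mu_B$, so part (iii) makes $\mathcal A$ constant on an open neighborhood of $\bar\mu$. This neighborhood contains a state, together with an initial piece of every segment issuing from it. By analyticity, $\mathcal A$ is then constant on all states, which has just been excluded. This proves Eq. (4.2).

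## APPENDIX D: SHORT-TIME BEHAVIOR

Let $0<t\le1$. The Cauchy–Schwarz inequality and Eqs. (2.7) and (A5) give

$$
|\langle x,S_t\mu-P_t\mu\rangle|\le\|S_t\mu-P_t\mu\|_0^{1/2}\,\|S_t\mu-P_t\mu\|_2^{1/2}\le Ct^{-3/4}. \tag{D1}
$$

It remains to treat the collisionless diffusion $X_t$, with generator $L$ and $X_0=x$. The process $Y_t=1/(1+X_t)$ has drift $2\alpha Y^3-\beta Y^2=2\gamma+O(Y)$ and variance rate $2\alpha Y^4=O(Y^2)$. Put $y_t=Y_0+2\gamma t$. Gronwall's inequality gives $\mathbb E\,Y_s^2\le Cy_t^2$ for $s\le t$, and then Itô's isometry gives $\mathbb E(Y_t-y_t)^2\le Cty_t^2$. Using Eq. (2.7) and the Cauchy–Schwarz inequality once more,

$$
\mathbb E\left|1+X_t-\frac1{y_t}\right|=\mathbb E\left[(1+X_t)\left|1-\frac{Y_t}{y_t}\right|\right]\le Ct^{-1/2}. \tag{D2}
$$

The quantity $1/y_t=(1+x)/[1+2\gamma t(1+x)]$ differs from $x/(1+2\gamma tx)$ by at most 1. All the constants are independent of $x$, so the estimate extends to $x=\infty$. Averaging over $\mu$ and adding Eq. (D1) yields Eq. (4.9).

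## DATA AVAILABILITY

This work is entirely analytical, and no data were generated.
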